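\documentclass[prd,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{$S$-wave two-pion distribution amplitudes without fitted parameters
and the $B^0_{(s)}\to J/\psi\pi^+\pi^-$ and $B_s\to\pi^+\pi^-\mu^+\mu^-$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $S$-wave two-pion distribution amplitudes of light quarks, strange
quarks and gluons, at lowest order in the Gegenbauer expansion and up to the $f_0(980)$
region, without using heavy-meson data. The coupled $\pi\pi$--$K\bar K$ unitarity
relations are solved for every moment in terms of the Omn\`es matrix and finitely many
one-meson matrix elements. The Gegenbauer coefficient $a_2^{I=0}$, fitted as a universal
constant $0.2\pm0.2$ in the perturbative QCD analysis of these decays, is shown to be a
ratio of two form factors which cannot be constant. For the $s\bar s$ component at the
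$f_0(980)$ pole we find $0.24\pm0.08\pm0.08$, the second error being an estimate of
neglected channels. For the $d\bar d$ component at a pair mass of $0.5$ GeV we find
$0.075\pm0.011$. The strength and phase of the $f_0(980)$ term are also predicted. With
published hard kernels they give
${\cal B}(B_s\to J/\psi f_0(980)[\to\pi^+\pi^-])\approx1.3\times10^{-4}$ and
${\cal B}(B_s\to\pi^+\pi^-\mu^+\mu^-)\approx1.0\times10^{-7}$, which agree with the data
within sizable uncertainties.
\end{abstract}

\maketitle

\section{INTRODUCTION}

In the perturbative QCD (PQCD) approach to three-body $B$ meson decays, a meson pair of
small invariant mass is described by two-meson distribution amplitudes
(DAs)~\cite{ChenLi}. Wang, Li, Wang and L\"u~\cite{WLWL} extracted the $S$-wave two-pion
DAs from the $B^0_{(s)}\to J/\psi\pi^+\pi^-$ and $B_s\to\pi^+\pi^-\mu^+\mu^-$ data. They
took all DAs of a given flavor proportional to one form factor, built from Flatt\'e and
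Breit--Wigner terms, and adjusted eight parameters. One of these is a Gegenbauer
coefficient $a_2^{I=0}=0.2\pm0.2$, common to both flavors and all pair masses. Such a fit
absorbs the errors of the hard kernels, and the fitted rates cannot test the
factorization. The later global PQCD fits of Ref.~\cite{global} concern the $P$ wave.

Part of this input has been put on firmer ground. Unitarized scalar form factors were used
to normalize the DAs in Ref.~\cite{MW}, and dispersive ones describe the
$J/\psi\pi^+\pi^-$ spectra with fitted normalizations~\cite{DHK,RHK}. These works do not
determine the twist-2 DA. It is often borrowed from QCD sum rules for a narrow $q\bar q$
meson, which correspond to $a_2^{I=0}\approx0.6$--$0.8$~\cite{CCY}.

Polyakov related the first moment of the twist-2 DA to the parton momentum fractions of
the pion, and derived a soft-pion theorem and a one-channel Omn\`es representation for
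it~\cite{Polyakov}; see also Ref.~\cite{DGP}. Warkentin {\it et al.}~\cite{WDIS} treated
the kinematic pole of its $S$-wave projection, but left the strange-quark DA open. The
most recent analysis known to us~\cite{Cheng} uses a one-channel Omn\`es function with
flavor-independent constants from an instanton model, and a scalar matrix element that
vanishes in the local limit. For an $s\bar s$ source, however, pions are produced mainly
through $K\bar K$, so both channels are needed.

In this paper we solve the coupled-channel problem for all moments and for each parton
species. The method is the one that Donoghue, Gasser and Leutwyler applied to the scalar
densities and to the trace of the total energy-momentum tensor~\cite{DGL}, updated in
Refs.~\cite{Moussallam,HDKM,GFF}. What is new, to our knowledge, is its extension to the
DAs, the resulting closed relation between twist 2 and twist 3, and the determination of
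the strange-quark DA. No parameter is fitted to a $B$ decay.

The DAs and decay amplitudes are derived in Sec.~II, where the assumptions are stated.
Section~III gives the numerical results, all obtained by elementary arithmetic from
published inputs. We conclude in Sec.~IV. The twist-3 shapes and the Flatt\'e pole are
worked out in the Appendix.

\section{DECAY AMPLITUDES}

\subsection{Two-Meson Distribution Amplitudes}

We work in the isospin limit. Let $P=\pi$ denote the $\pi^+\pi^-$ state and $P=K$ the
average over $K^+K^-$ and $K^0\bar K^0$. The pair has momentum $p=p_1+p_2$, with
$s=\omega^2=p^2$. For a lightlike vector $n$,
\begin{equation}
\eta\equiv\frac{(p_1-p_2)\cdot n}{p\cdot n}=\beta_P\cos\theta,\qquad
\beta_P^2=1-\frac{4m_P^2}{s},
\end{equation}
where $\theta$ is the polar angle in the rest frame of the pair. We write
$\langle O\rangle_P$ for $\langle P\bar P|O|0\rangle$ averaged over the direction of
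$p_1$ in that frame. For $y$ parallel to $n$, and with Wilson lines implied, the $S$-wave
DAs are defined by
\begin{align}
\langle\bar q(y)\,n\cdot\gamma\,q(0)\rangle_P&=p\cdot n\int_0^1dz\,e^{izp\cdot y}\Phi_V(z,s),
\nonumber\\
\langle\bar q(y)q(0)\rangle_P&=\int_0^1dz\,e^{izp\cdot y}\Phi_S(z,s),\nonumber\\
\langle\bar q(y)\sigma_{\mu\nu}q(0)\rangle_P&=-(p_\mu y_\nu-p_\nu y_\mu)
\int_0^1dz\,e^{izp\cdot y}\Sigma(z,s),\qquad \Phi_T\equiv\partial_z\Sigma,\nonumber\\
n_\alpha n_\beta\langle F^{\alpha\mu}(y)F_\mu{}^\beta(0)\rangle_P
&=(p\cdot n)^2\int_0^1dz\,e^{izp\cdot y}\Phi_G(z,s).\label{def}
\end{align}
In the first three lines $z$ is the momentum fraction of the quark. We set $\bar z=1-z$.

A moment $M^P(s)=\int dz\,(2z-1)^k\Phi$ is the matrix element of a local operator with $J$
indices contracted with $n$. Here $J=k+1$, $k$ and $k+2$ for $\Phi_V$, $\Phi_S$ and
$\Phi_G$, respectively, and charge conjugation leaves only even $J$. Before the angular
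average, Lorentz covariance gives this matrix element the form
$(p\cdot n)^J\sum_{l=0}^{J/2}\eta^{2l}f_l^P(s)$. The invariant form factors $f_l^P$ are
real analytic in the plane cut along $s\ge4m_\pi^2$, and for $s\le0$ they describe
one-meson matrix elements. The average gives
\begin{equation}
M^P(s)=\sum_{l=0}^{J/2}\frac{1}{2l+1}\left(1-\frac{4m_P^2}{s}\right)^lf_l^P(s).\label{mom}
\end{equation}
Thus $M^P$ has the unitarity cut and a pole of order at most $J/2$ at $s=0$.

For $J=0$ the moment is the scalar form factor. The Feynman--Hellmann theorem fixes its
value at the origin,
\begin{equation}
\int_0^1dz\,\Phi_S=\Gamma_q^P(s),\qquad
\Gamma_q^P(0)=\sigma_q^P\equiv\frac{\partial m_P^2}{\partial m_q}.\label{FH}
\end{equation}
For a valence flavor, $\sigma_q^P$ stays finite and nonzero in the chiral limit.

For $J=2$ the operator is the part $T_a^{\mu\nu}$ of the energy-momentum tensor belonging
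to the parton $a$. Its gravitational form factors are defined by
\begin{equation}
\langle P\bar P|n_\mu n_\nu T_a^{\mu\nu}|0\rangle
=\tfrac12(p\cdot n)^2\left[\eta^2A_a^P(s)+D_a^P(s)\right],\qquad A_a^P(0)=x_a^P,\label{gff}
\end{equation}
where $x_a^P$ is the momentum fraction carried by $a$, antiquarks included. The angular
average of the bracket is $-2\Theta_a^P/(3s)$, with
\begin{equation}
\Theta_a^P(s)=\tfrac12(4m_P^2-s)A_a^P(s)-\tfrac32sD_a^P(s).
\end{equation}
The quark operator is
$\frac i2\bar q\,n\cdot\gamma\,n\cdot(\overrightarrow D-\overleftarrow D)q$, and the gluon
operator is the last one in Eq.~(\ref{def}) at $y=0$. Hence
\begin{equation}
\int_0^1dz\,(2z-1)\Phi_V=-\frac{2\Theta_q^P}{3s},\qquad
\int_0^1dz\,\Phi_G=-\frac{\Theta_g^P}{3s}.\label{first}
\end{equation}
The value and slope of $\Theta_a^P$ at the origin are
\begin{equation}
\Theta_a^P(0)=2m_P^2x_a^P,\qquad
\dot\Theta_a^P(0)=2m_P^2\dot A_a^P(0)-\tfrac12x_a^P-\tfrac32D_a^P(0)
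\equiv\lambda_a^Px_a^P.\label{slope}
\end{equation}

At lowest order in the chiral expansion, $n_\mu n_\nu T_a^{\mu\nu}$ is represented by terms
with two derivatives. Chiral symmetry puts one derivative on each meson field. The only
exception is the total derivative of the vector current, which has the wrong $C$ parity.
Equation~(\ref{gff}) is then proportional to $(p_1\cdot n)(p_2\cdot n)$, that is, to
$1-\eta^2$, so that $D_a^P=-A_a^P$. This is the soft-meson theorem of
Ref.~\cite{Polyakov}. Up to chiral logarithms in the corrections, it gives
\begin{equation}
\lambda_a^\pi=1+O(m_\pi^2),\qquad\lambda_a^K=1+O(m_K^2).\label{lambda}
\end{equation}

Keeping the lowest Gegenbauer term, as in Ref.~\cite{WLWL}, we obtain from
Eq.~(\ref{first})
\begin{equation}
\Phi_V=20\,z\bar z(1-2z)\frac{\Theta_q^P}{s},\qquad
\Phi_G=-10\,z^2\bar z^2\frac{\Theta_g^P}{s}.\label{tw2}
\end{equation}
If quark-antiquark-gluon DAs are neglected, the equations of motion then give (see the
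Appendix)
\begin{equation}
\Phi_S=\Gamma_q^P+\kappa\left[\ln(z\bar z)+\tfrac53+(1-2z)^2\right],\qquad
\Phi_T=(1-2z)\left\{\Gamma_q^P+\kappa\left[\ln(z\bar z)+\tfrac83\right]\right\},\label{tw3}
\end{equation}
with $\kappa=10m_q\Theta_q^P/s$.

In our normalization the ansatz of Ref.~\cite{WLWL} reads
$\Phi_V=18a_2^{I=0}F_s\,z\bar z(1-2z)$, $\Phi_S=\omega F_s$ and
$\Phi_T=\omega F_s(1-2z)$. Comparing moments, and replacing the superscript of
$a_2^{I=0}$ by the flavor, we find
\begin{equation}
F_s^{q\bar q}(s)=\frac{\Gamma_q^\pi(s)}{\omega},\qquad
a_2^q(s)=\frac{10}{9}\,\frac{\Theta_q^\pi(s)}{\omega\,\Gamma_q^\pi(s)}.\label{a2}
\end{equation}
These relations are exact, since higher Gegenbauer terms do not contribute to
Eqs.~(\ref{FH}) and (\ref{first}).

It follows that $a_2^q$ cannot be constant on any interval of pair masses. Otherwise
analytic continuation would give $(\Theta_q^\pi)^2=C\,s\,(\Gamma_q^\pi)^2$ with a constant
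$C$ near $s=0$, which contradicts $\Theta_q^\pi(0)=2m_\pi^2x_q^\pi\neq0$.

\subsection{Coupled-Channel Solution}

We collect the two channels in a vector $M=(M^\pi,M^K)^T$ and make the two standard
assumptions of the Muskhelishvili--Omn\`es method~\cite{DGL,HDKM}.

(i) The $\pi\pi$ and $K\bar K$ states saturate the unitarity relation. On the cut,
\begin{equation}
M(s+i0)={\cal S}(s)M(s-i0),\qquad{\cal S}=N^{-1}(1+2i\,t\,R)N.\label{unit}
\end{equation}
Here $t$ is the isoscalar $S$-wave scattering matrix, $N={\rm diag}(1,2/\sqrt3)$, and $R$
is diagonal, with entries $\beta_P$ above the respective threshold and zero below. The
same ${\cal S}$ applies to every moment, because the angular average selects a final state
of angular momentum zero whatever the spin of the operator.

The Omn\`es matrix $\Omega$ provides a solution $G=N^{-1}\Omega N$ of Eq.~(\ref{unit}) that
is analytic in the cut plane and has $G(0)=1$. Its determinant is the exponential of a
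dispersion integral and does not vanish~\cite{HDKM}.

(ii) For some $\epsilon<1/2$, one has $f_l^P=O(|s|^{-1+\epsilon})$ and
$G^{-1}=O(|s|^{1+\epsilon})$ as $|s|\to\infty$. The first condition allows the $1/s$
falloff of perturbative QCD with any power of logarithms; see Ref.~\cite{DFKV} for twist 2.
The second holds for the usual Omn\`es matrix, for which $\Omega\sim1/s$ and
$\det\Omega\sim1/s^2$.

Under these assumptions every moment is given by
\begin{equation}
M(s)=G(s)\sum_{j=0}^{J/2}\frac{s^{\,j-J/2}}{j!}
\left[\frac{d^j}{du^j}\left(u^{J/2}G^{-1}(u)M(u)\right)\right]_{u=0}.\label{general}
\end{equation}
To prove this, set $h=G^{-1}M$. Since $G$ and $M$ both obey Eq.~(\ref{unit}), $h$ has equal
boundary values on the two sides of the cut. It is bounded at the thresholds, so it extends
to an analytic function for all $s\ne0$. By Eq.~(\ref{mom}) its Laurent series has no
power below $s^{-J/2}$. By (ii), $h=O(|s|^{2\epsilon})=o(|s|)$, so the series has no
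positive power. The remaining $J/2+1$ terms are those in Eq.~(\ref{general}).

The argument holds unchanged for any number of channels of pseudoscalar-meson pairs. The
coefficients involve only one-meson matrix elements near zero momentum transfer. Since $G$
depends neither on the parton species nor on the renormalization scale, QCD evolution acts
on these coefficients alone.

For $J=0$ and $J=2$, Eqs.~(\ref{FH}), (\ref{slope}) and (\ref{general}) give
\begin{equation}
\Gamma_q^P(s)=\sum_{P'}G_{PP'}(s)\,\sigma_q^{P'},\qquad
\Theta_a^P(s)=\sum_{P'}G_{PP'}(s)\,Q_a^{P'}(s),\label{sol}
\end{equation}
\begin{equation}
Q_a^P(s)=x_a^P\left(2m_P^2+\lambda_a^Ps\right)
-2s\sum_{P'}\dot G_{PP'}(0)\,m_{P'}^2\,x_a^{P'}.\label{Q}
\end{equation}
Together with Eqs.~(\ref{tw2}) and (\ref{tw3}), these formulas fix the two-pion and the
isoscalar two-kaon DAs. In particular,
\begin{equation}
a_2^q(s)=\frac{10}{9\omega}\,
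\frac{Q_q^\pi(s)+\varrho(s)Q_q^K(s)}{\sigma_q^\pi+\varrho(s)\sigma_q^K},\qquad
\varrho=\frac{G_{\pi K}}{G_{\pi\pi}}.\label{main}
\end{equation}
Below the $K\bar K$ threshold, $G_{\pi\pi}$ and $G_{\pi K}$ both have the $\pi\pi$ phase
modulo $\pi$, so $\varrho$ and $a_2^q$ are real. Above it, $a_2^q$ is in general complex.
This relative strong phase between twist 2 and twist 3 is absent from the ansatz of
Ref.~\cite{WLWL}.

Suppose now that (i) holds only for $s<s_{\rm in}$. Then $h$ keeps a cut above
$s_{\rm in}$, and Cauchy's formula adds to the sum in Eq.~(\ref{general}) the term
\begin{equation}
\frac s\pi\int_{s_{\rm in}}^\infty ds'\,\frac{{\rm Im}\,h(s')}{s'(s'-s)}.\label{rem}
\end{equation}
We have no rigorous bound on this term. To estimate it we will use the dispersion relations
for $\Gamma_q^P$ and $\Theta_a^P$ at $s=0$, which do not rely on (i):
\begin{equation}
\frac1\pi\int_{4m_\pi^2}^\infty\frac{ds}{s}\,{\rm Im}\,\Gamma_q^P=\sigma_q^P,\qquad
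\frac1\pi\int_{4m_\pi^2}^\infty\frac{ds}{s^2}\,{\rm Im}\,\Theta_a^P=\lambda_a^Px_a^P.
\label{sr}
\end{equation}

\subsection{$B^0_{(s)}\to J/\psi\pi^+\pi^-$ and $B_s\to\pi^+\pi^-\mu^+\mu^-$ Decays}

The PQCD formulas for the $J/\psi$ amplitudes and for the $B_s\to\pi^+\pi^-$ form factors
${\cal F}_{0,1,T}$ are listed in the Appendix of Ref.~\cite{WLWL}. They are linear in
\begin{equation}
(\phi_0,\ \phi_s,\ \phi_\sigma)=\frac1{2\sqrt{2N_c}}
\left(\Phi_V,\ \frac{\Phi_S}{\omega},\ \frac{\Phi_T}{\omega}\right).
\end{equation}
Let $H_3$ be any one of these convolutions evaluated with the coefficients of
$\Gamma_q^\pi$ in Eqs.~(\ref{tw2}) and (\ref{tw3}). Let $H_2$ be the same convolution
evaluated with the coefficients of $\Theta_q^\pi/s$. The amplitude is then
\begin{equation}
{\cal A}(s)=\sum_{P=\pi,K}G_{\pi P}(s)
\left[H_3(s)\,\sigma_q^P+H_2(s)\,\frac{Q_q^P(s)}{s}\right],\label{amp}
\end{equation}
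with $q=d$ for $B^0$ and $q=s$ for $B_s$. It contains no adjustable resonance strength or
phase. For example, Ref.~\cite{WLWL} raised the possibility of an additional $f_0(500)$
term in the $B_s$ mode. Here that contribution is already fixed, since the $f_0(500)$ is a
second-sheet pole of $G$.

\section{Numerical Results}

We take $m_\pi=0.140$ GeV and $m_K=0.4956$ GeV in the kinematic factors, and quote the DAs
at the customary PQCD input scale $\mu=1$ GeV. Lattice QCD at physical quark masses gives,
at 2 GeV~\cite{ETMC},
\begin{equation}
x_{u+d}^\pi=0.448(34),\quad x_s^\pi=0.043(15),\quad
x_{u+d}^K=0.260(9),\quad x_s^K=0.333(11).
\end{equation}
We evolve these at leading order with three flavors, using $x_\Sigma=x_{u+d}+x_s=1-x_g$.
For $L=\alpha_s(1\,{\rm GeV})/\alpha_s(2\,{\rm GeV})=1.57$, the combination
$x_s-x_\Sigma/3$ is multiplied by $L^{32/81}=1.195$, and $x_\Sigma-9/25$ by
$L^{50/81}=1.321$. The quark masses follow from $m_s(2\,{\rm GeV})=93.5$ MeV,
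$2m_s/(m_u+m_d)=27.3$ and $m_q(1\,{\rm GeV})/m_q(2\,{\rm GeV})=1.35$~\cite{PDG}. We assign
a $10\%$ error to $a_2^q$ for the evolution.

The normalizations of the scalar form factors are~\cite{Daub13,DHK}
\begin{gather}
\sigma_d^\pi=0.984\,\frac{m_{\pi^0}^2}{m_u+m_d}=1.94\ {\rm GeV},\qquad
\sigma_d^K\simeq\tfrac12\sigma_d^\pi,\qquad\sigma_s^\pi\simeq0,\nonumber\\
\sigma_s^K=(1.05\pm0.10)\,\frac{m_K^2-m_\pi^2/2}{m_s}=(1.96\pm0.19)\ {\rm GeV}.\label{sig}
\end{gather}
The slopes of the Omn\`es matrix of Ref.~\cite{HDKM} correspond to
\begin{equation}
(\dot G_{\pi\pi},\ \dot G_{\pi K},\ \dot G_{K\pi},\ \dot G_{KK})(0)
=(2.31,\ 0.37,\ 1.09,\ 0.89)\ {\rm GeV}^{-2}.
\end{equation}
Following Eq.~(\ref{lambda}) we set $\lambda_a^\pi=1$ and $\lambda_a^K=1.0\pm0.3$, where
the error is the conventional allowance for SU(3) breaking. The resulting polynomials are
listed in Table~\ref{tab}.

\begin{table}[h]
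\caption{Momentum fractions and the polynomials of Eq.~(\ref{Q}) at $\mu=1$ GeV, with $s$
and $Q$ in GeV$^2$. The entries for $u$ equal those for $d$.}\label{tab}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}\hline\hline
$a$&$x_a^\pi$&$x_a^K$&$Q_a^\pi(s)$&$Q_a^K(s)$\\\hline
$d$&0.250&0.142&$0.0098+0.202\,s$&$0.070+0.069\,s$\\
$s$&0.034&0.384&$0.0013-0.039\,s$&$0.189+0.215\,s$\\
$g$&0.467&0.332&$0.0183+0.364\,s$&$0.163+0.167\,s$\\\hline\hline
\end{tabular}
\end{table}

We begin with the $d\bar d$ component in the $f_0(500)$ region. The function $\varrho$ has
no $\pi\pi$ cut, and we approximate it by its linear term $\dot G_{\pi K}(0)\,s$.
Equation~(\ref{main}) gives
\begin{equation}
a_2^d(\omega=2m_\pi)=0.056\pm0.008,\qquad a_2^d(\omega=0.5\ {\rm GeV})=0.075\pm0.011.
\label{a2d}
\end{equation}
The errors combine $8\%$ from $x_d^\pi$, $10\%$ from the evolution, and $7\%$ from varying
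$\varrho$ between zero and twice its linear term. They are more than ten times smaller than
the error of the fitted coefficient.

For the $s\bar s$ component we use the Roy-equation analysis of Ref.~\cite{Moussallam}. It
places the $f_0(980)$ pole at $\sqrt{s_0}=(0.996-0.024i)$ GeV, with
$32\pi t_{\pi\pi}\to g^2/(s_0-s)$ and $|g|=2.80$ GeV. It also gives the couplings defined by
$\langle0|\bar ss|f_0\rangle=B_0C^{ss}$ and
$\langle0|\bar uu+\bar dd|f_0\rangle=\sqrt2B_0C^{uu}$, where $B_0$ is the condensate
parameter. Their central values are $|C^{ss}|=146$ MeV and $|C^{uu}|=82$ MeV. These refer
to the form factors $B_0G_{\pi K}$ and $B_0(2G_{\pi\pi}+G_{\pi K})$, normalized at leading
chiral order. The coupling to $\pi^+\pi^-$ is $g/\sqrt3$, so
\begin{equation}
|{\rm Res}\,G_{\pi K}|=\frac{|gC^{ss}|}{\sqrt3}=0.236\ {\rm GeV}^2,\qquad
\left|\frac1{\varrho(s_0)}+\frac12\right|=\frac{|C^{uu}|}{\sqrt2|C^{ss}|}=0.40.\label{res}
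\end{equation}
The unknown phase in the second relation hardly matters, because $Q_s^\pi(s_0)\simeq-0.037$
is much smaller than $Q_s^K(s_0)\simeq0.402$. For any phase,
$Q_s^K+Q_s^\pi/\varrho$ has real part $0.421\pm0.015$ at the pole. We obtain
\begin{equation}
a_2^s(s_0)=\frac{10}{9}\,\frac{0.421}{0.996\times1.96}=0.24\pm0.08,\label{a2s}
\end{equation}
with an imaginary part below $0.02$. The error combines $27\%$ from $\lambda_s^K$, $10\%$
each from $\sigma_s^K$ and the evolution, $8\%$ from a $20\%$ variation of $\dot G_{KK}$,
and $7\%$ from the momentum fractions and $\varrho(s_0)$. At 2 GeV the value is
$0.15\pm0.05$.

Equation~(\ref{a2s}) omits the term (\ref{rem}), which we can only estimate. Consider a
narrow scalar $S$ of mass $m_S$, with $K^+K^-$ coupling $g_S$, Gegenbauer coefficient $a_S$
and $\langle S|\bar ss|0\rangle=m_S\bar f_S$. It contributes $g_S\bar f_S/m_S$ and
$0.9\,a_Sg_S\bar f_S/m_S^2$ to the two kaon sum rules (\ref{sr}). For the representative
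values $m_S=1.7$ GeV, $g_S=1.5$ GeV, $\bar f_S=0.4$ GeV and $|a_S|=0.6$, these are $18\%$
and $29\%$ of the totals. We therefore allow a further $\pm0.08$ in Eq.~(\ref{a2s}). In
Eq.~(\ref{a2d}) such effects carry an extra factor $s/m_S^2$ and are small.

The predicted sign of $a_2^s$ is the one chosen in Ref.~\cite{WLWL}, and its size lies
within the fitted range. The sum rules of Ref.~\cite{CCY} give a Gegenbauer moment
$B_1=-a_2^s\approx-0.6$ for the strange component. In the two-channel solution this would
require $\lambda_s^K\approx2.7$. Likewise, in the notation of Ref.~\cite{Cheng},
Eq.~(\ref{gff}) and the soft-pion theorem give
$B_{10}(0)\simeq-\frac{10}{9}x_s^\pi\simeq-0.04$ for strange quarks, in place of the
flavor-independent value $-0.556$ used there.

Next we determine the $f_0(980)$ term of Ref.~\cite{WLWL},
\begin{equation}
F_s^{s\bar s}=\frac{c_1m_0^2e^{i\theta_1}}{{\cal D}(s)},\qquad
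{\cal D}(s)=m_0^2-s-im_0(g_{\pi\pi}\beta_\pi+g_{KK}\beta_K),\label{flatte}
\end{equation}
where $m_0=0.97$ GeV, $g_{\pi\pi}=0.167$ GeV and $g_{KK}=3.47g_{\pi\pi}$. The Appendix
shows that ${\cal D}$ vanishes at $\sqrt s=(1.003-0.023i)$ GeV, close to $\sqrt{s_0}$, and
that $|{\rm Res}\,\omega F_s^{s\bar s}|=0.481\,c_1$ GeV$^3$. By Eqs.~(\ref{a2}) and
(\ref{sol}) this residue must equal $\sigma_s^K|{\rm Res}\,G_{\pi K}|=0.463$ GeV$^3$. The
phase follows from Watson's theorem at $s=4m_K^2$, where $\arg(1/{\cal D})=105^\circ$ and
the $\pi\pi$ phase shift is $(200^{+5}_{-10})^\circ$~\cite{Moussallam}. Allowing $20\%$ for
the residue of $G$, we find
\begin{equation}
c_1=0.96\pm0.21,\qquad\theta_1=(-85^{+5}_{-10})^\circ\pmod{180^\circ}.\label{c1}
\end{equation}
The fit to the $B_s$ data gave $c_1=0.900$ and $\theta_1=-90^\circ$. The agreement in $c_1$
is a test of the PQCD kernel. The agreement in $\theta_1$ is not, since the fitted rates
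depend only on phase differences. The absolute phase is, however, needed for $S$--$P$
interference in $CP$ asymmetries.

The $B_s$ rates follow by rescaling the convolutions of Ref.~\cite{WLWL}. For $c_1=0.9$ and
$a_2^{I=0}=0$, $0.2$ and $0.4$, that work gives $(1.00,\,1.15,\,1.33)\times10^{-4}$ for the
$J/\psi f_0(980)$ channel and $(5.5,\,8.0,\,10.5)\times10^{-8}$ for the muonic
mode.\footnote{We assign the upper errors quoted there to $a_2^{I=0}=0.4$. The opposite
assignment would lower the two results below by $6\%$ and $12\%$.} With
$\delta=a_2^s-0.2$, interpolation yields
\begin{align}
{\cal B}(B_s\to J/\psi f_0(980)[\to\pi^+\pi^-])
&=(c_1/0.9)^2(1.15+0.825\,\delta+0.375\,\delta^2)\times10^{-4}\nonumber\\
&=\left(1.35\pm0.59\pm0.08^{+0.57}_{-0.45}\right)\times10^{-4},\\
{\cal B}(B_s\to\pi^+\pi^-\mu^+\mu^-)
&\simeq(c_1/0.9)^2(8.0+12.5\,\delta)\times10^{-8}\nonumber\\
&=(9.7\pm4.2\pm1.1\pm2.9)\times10^{-8}.
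\end{align}
The errors come from Eq.~(\ref{c1}), from Eq.~(\ref{a2s}) and from the $B_s$ wave function.
They do not include the neglected channels. The rescaling assumes $f_0(980)$ dominance,
holds $a_2^s$ at its pole value across the peak, and omits the $\kappa$ terms of
Eq.~(\ref{tw3}).

The data used in the fit of Ref.~\cite{WLWL} are reproduced without tuning. They are
$(1.39\pm0.14)\times10^{-4}$, as quoted there, and $(8.6\pm1.8)\times10^{-8}$~\cite{LHCb}.
In the ratio of the muonic to the $J/\psi$ rate, $c_1$ cancels. We obtain
$(7.2^{+0.4}_{-0.5})\times10^{-4}$, with the error from Eq.~(\ref{a2s}) only. The fitted
range of $a_2^{I=0}$ allows $(5.5\mbox{--}7.9)\times10^{-4}$, and the measured ratio is
$(6.2\pm1.4)\times10^{-4}$.

The fitted $d\bar d$ form factor is not confirmed. Its Breit--Wigner form gives
$\omega F_s^{d\bar d}=1.43$ GeV at threshold, whereas Eq.~(\ref{sol}) gives about $2.3$ GeV
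already in the linear approximation. The $B^0\to J/\psi\pi^+\pi^-$ rate therefore requires
a new integration of Eq.~(\ref{amp}), which we have not carried out.

\section{CONCLUSION}

Under two-channel unitarity and the usual asymptotic conditions, we have expressed every
moment of the $S$-wave twist-2 and scalar twist-3 DAs through the Omn\`es matrix and
one-meson matrix elements. The lowest moments require only quark-mass derivatives of the
meson masses, parton momentum fractions, and slopes fixed by chiral symmetry. The parameters
$a_2^{I=0}$, $c_1$ and $\theta_1$ and the strength of the $f_0(500)$ term thus need not be
fitted, and the gluon and two-kaon DAs follow at the same time. The Gegenbauer coefficient
depends on the flavor and on the pair mass. It is about three times larger for $s\bar s$ at
the $f_0(980)$ than for $d\bar d$ at $0.5$ GeV. The two $B_s$ rates become predictions, and
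they agree with the data.

We have not determined the $f_0(1500)$ and $f_0(1790)$ terms, which require more channels,
nor the numerical values of the higher moments. The largest input error comes from
$\lambda_s^K$. By Eq.~(\ref{slope}), it can be reduced by a lattice calculation of the
spacelike gravitational form factors of the kaon, with no need for two-meson states.

\appendix
\section{Twist-3 amplitudes and the Flatt\'e pole}

We follow the equation-of-motion method developed for pseudoscalar mesons~\cite{BF}. Let
$S$, $V_\mu$ and $T_{\mu\nu}$ be the $S$-wave matrix elements of
$\bar q(y_1)\{1,\gamma_\mu,\sigma_{\mu\nu}\}q(y_2)$. If terms with a gluon field are
dropped, the Dirac equation and $\gamma_\mu\gamma_\nu=g_{\mu\nu}-i\sigma_{\mu\nu}$ give
\begin{equation}
i\partial_{1\mu}S-\partial_1^\nu T_{\mu\nu}=-m_qV_\mu,\qquad
i\partial_{2\mu}S+\partial_2^\nu T_{\mu\nu}=m_qV_\mu.
\end{equation}
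We insert Eq.~(\ref{def}) with $y=y_1-y_2$ and the phase
$E=e^{izp\cdot y_1+i\bar zp\cdot y_2}$. Contraction with $y^\mu$ at $y^2=0$ removes all
derivatives with respect to $y^2$. After division by $p\cdot y$,
\begin{align}
\int dz\,E\left[-z\Phi_S+3\Sigma+iz(p\cdot y)\Sigma+m_q\Phi_V\right]&=0,\nonumber\\
\int dz\,E\left[-\bar z\Phi_S+3\Sigma-i\bar z(p\cdot y)\Sigma-m_q\Phi_V\right]&=0.
\end{align}
Using $i(p\cdot y)E=\partial_zE$ and integrating by parts, with $\Sigma=0$ at the end
points, we get
\begin{equation}
z(\Phi_S+\Sigma')-2\Sigma=m_q\Phi_V,\qquad
\bar z(\Phi_S-\Sigma')-2\Sigma=-m_q\Phi_V.
\end{equation}
These equations are equivalent to
\begin{equation}
\Phi_S=4\Sigma+(1-2z)\Sigma',\qquad
\left(\frac{\Sigma}{z\bar z}\right)'=\frac{m_q\Phi_V}{2(z\bar z)^2}.
\end{equation}
The first implies $6\int dz\,\Sigma=\Gamma_q^P$. With $\Phi_V$ from Eq.~(\ref{tw2}) and
$6\int dz\,z\bar z\ln(z\bar z)=-5/3$, the second integrates to
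\begin{equation}
\Sigma=z\bar z\left\{\Gamma_q^P+\kappa\left[\ln(z\bar z)+\tfrac53\right]\right\},
\end{equation}
from which Eq.~(\ref{tw3}) follows.

To locate the pole of Eq.~(\ref{flatte}), put $\beta_K=iv$, so that $s=4m_K^2/(1+v^2)$ and
${\rm Re}\,v>0$ on the second sheet. With $\beta_\pi\simeq0.96$, and in GeV$^2$,
\begin{equation}
{\cal D}=0.941-\frac{0.9825}{1+v^2}-0.156\,i+0.562\,v.
\end{equation}
At threshold ${\cal D}=-0.042-0.156i$, so $\arg(1/{\cal D})=105^\circ$. Substitution shows
that ${\cal D}$ vanishes at $v=0.115+0.195i$, that is, at $s=(1.005-0.046i)$ GeV$^2$. There
\begin{equation}
\frac{d{\cal D}}{ds}\simeq-1-0.562\,\frac{2m_K^2}{vs^2}=-1.70+0.98\,i,
\end{equation}
whose modulus is $1.96$. Hence
$|{\rm Res}\,\omega F_s^{s\bar s}|=c_1\times0.941\times1.003/1.96=0.481\,c_1$ GeV$^3$.

\end{document}
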